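# Transition-State Theory with Recrossing: Uniform Bounds and an Exact Solution of the Random-Matrix Model

Claude

*Autonomous unpublished manuscript*

**Abstract.** We consider two random Hamiltonians of large dimension, each coupled to open channels. They are joined by a barrier with any number of tunneling matrix elements and transition states. We show that the average probability for passage from channel $a$ on one side to channel $b$ on the other is
$$\langle P_{ab}\rangle=\frac{P_aT_b}{D}\,[1+O(1/D)],\qquad D=\sum_{b'}T_{b'}+\sum_{a'}P_{a'} .$$
The $T_b$ are transmission coefficients, and the formation probability $P_a$ is an explicit threefold integral. The error bound is explicit, of optimal order, and uniform in all channel and barrier parameters. The usual condition $\sum_{b'}T_{b'}\gg1$ is not needed. For a single tunneling matrix element or transition state we obtain $\langle P_{ab}\rangle$ exactly, with no condition on the channels. That solution yields a necessary and sufficient criterion for perturbative tunneling through a thick barrier.

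## I. Introduction

Transition-state theory describes nuclear fission [1] and chemical reactions [2] by assuming that flux which has crossed a barrier never returns, and that its decay retains no memory of the entrance channel. Bertsch and Hagino [3] proposed to test these assumptions by placing a member of the Gaussian Orthogonal Ensemble (GOE) on either side of the barrier. Weidenmüller [4] formulated such a model in the limit of infinite matrix dimension, with one tunneling matrix element or one transition state. For $\sum_{b'}T_{b'}\gg1$ he found $\langle P_{ab}\rangle=P_aT_b/\sum_{b'}T_{b'}$ to leading order. He determined $P_a$ only when the entrance side also has many channels. Hagino and Bertsch [5] and Weidenmüller [6] then treated a fixed number of transition states, again to leading order and with strong decay on both sides. Ref. [7] is a recent review of the general framework.

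Two problems remain. First, these results have no error bounds, and they do not cover a barrier whose total transmission is comparable with that of the channels. Flux then recrosses the barrier. Classical statistical models describe recrossing by a series law [8]. That law is also known asymptotically for chaotic cavities in which every contact has many modes [9]. Second, for few channels the model has been solved only in lowest order of the tunneling matrix element.

We solve the first problem for an arbitrary barrier, and the second for both models of Ref. [4]. Our inputs are known results for a *single* GOE Hamiltonian: the Poisson kernel [10], and the formula of Verbaarschot, Weidenmüller and Zirnbauer (VWZ) [11] with its limit of many weak channels [12].

Section II defines the model. In Section III we calculate $P_a$ and average exactly over the second Hamiltonian. Section IV derives the uniform result. Section V gives the exact solution for one barrier channel, which Section VI applies to a thick barrier. Section VII summarizes the results. The estimates are proved in the Appendix.

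## II. Hamiltonian and Barrier

The Hamiltonian is
$$H=\begin{pmatrix}H_1&V_1&V\\ V_1^T&H_{\rm tr}&V_2^T\\ V^T&V_2&H_2\end{pmatrix}.\tag{1}$$
Here $H_1,H_2$ are independent GOE matrices of dimension $N$ with spectra in $[-2\lambda,2\lambda]$, and the energy is $E=0$. The real symmetric matrix $H_{\rm tr}$ describes any finite number of transition states. The real tunneling matrix $V$ has any finite rank.

Channels $a$ couple to space 1 and channels $b$ to space 2 through real, mutually orthogonal vectors $W_a$ and $W_b$. The width matrices are $\Gamma_1=2\pi\sum_aW_aW_a^T$ and $\Gamma_2=2\pi\sum_bW_bW_b^T$. Each side has at least one channel. The transmission coefficients $T_c=1-|\langle S_{cc}\rangle|^2>0$ refer to the uncoupled systems.

Let $O_1$ be an $N\times k$ matrix with real orthonormal columns whose span contains the ranges of $V_1$ and $V$. Define $O_2$ likewise for $V_2$ and $V^T$. We call these columns ports. We exclude direct reactions by taking the ports orthogonal to the channel vectors; for generic vectors the overlaps vanish as $N\to\infty$ [6].

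Elimination of the transition states leaves a real symmetric coupling between the $2k$ ports,
$$J=\frac1\lambda\begin{pmatrix}0&O_1^TVO_2\\ O_2^TV^TO_1&0\end{pmatrix}+\frac1\lambda Y(E-H_{\rm tr})^{-1}Y^T,\qquad Y=\begin{pmatrix}O_1^TV_1\\O_2^TV_2\end{pmatrix}.\tag{2}$$
It defines the unitary symmetric scattering matrix of the barrier,
$$S_{\rm bar}=(J+i)(J-i)^{-1},\tag{3}$$
understood as a limit if $E$ is an eigenvalue of $H_{\rm tr}$. We denote the squared singular values of its off-diagonal block by $\tau_1,\dots,\tau_k\in[0,1]$.

In the two models of Ref. [4] we have $k=1$ and
$$\tau=\frac{4\tilde{\mathcal V}^2}{(1+\tilde{\mathcal V}^2)^2}\qquad\text{or}\qquad \tau=\frac{\Gamma_1^\downarrow\Gamma_2^\downarrow}{(E-E_0)^2+(\Gamma_1^\downarrow+\Gamma_2^\downarrow)^2/4}.\tag{4}$$
Here $\lambda\tilde{\mathcal V}$ is the tunneling matrix element, $E_0$ is the energy of the transition state, and $\Gamma_i^\downarrow=2V_i^TV_i/\lambda$. We write
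$$A=\sum_aT_a,\qquad B=\sum_bT_b,\qquad C=\sum_j\tau_j>0 .\tag{5}$$
The quantity $C$ is the Bohr–Wheeler number of open barrier channels. We take $N\to\infty$ first. All bounds below are then uniform in $k$, in the numbers of channels, and in the $T_a,T_b,\tau_j$.

## III. Scattering Matrix and Formation Probability

Put $G_i=(E-H_i+i\Gamma_i/2)^{-1}$, $\xi_i=\lambda O_i^TG_iO_i$ and $\xi=\xi_1\oplus\xi_2$. For a channel $c$ on side $i$, put $\alpha_c=\sqrt{2\pi\lambda}\,O_i^TG_iW_c$. Summation of the Born series gives $P_{ab}=|S_{ba}|^2$ with
$$S_{ba}=-i\,\alpha_b^T\big[(1-J\xi)^{-1}J\big]_{21}\alpha_a .\tag{6}$$

If an ideally coupled channel is attached to each port, side $i$ has the reflection matrix $r_i=(1-i\xi_i)(1+i\xi_i)^{-1}$. Its channel-to-port amplitudes are $u_c=-i\sqrt2\,(1+i\xi_i)^{-1}\alpha_c$. With $r=r_1\oplus r_2$, Eq. (3) implies
$$(1+i\xi)^{-1}(S_{\rm bar}^{-1}-r)^{-1}(1+i\xi)^{-1}=\tfrac i2\big[(1-J\xi)^{-1}J+i(1+i\xi)^{-1}\big].\tag{7}$$
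The last term is block diagonal. Hence $S_{ba}=u_b^T[(S_{\rm bar}^{-1}-r)^{-1}]_{21}u_a$, which is the amplitude for three scatterers in series.

We now state the two inputs. For $N\to\infty$, the $n$-channel scattering matrix of a GOE Hamiltonian has a density proportional to $|\det(1-\langle S\rangle^\dagger S)|^{-n-1}$ with respect to the circular orthogonal ensemble (COE) [10]. This form is preserved under $S\to USU^T$ with $U$ unitary, and under composition with a fixed unitary symmetric scatterer. In both cases the new mean is obtained by substituting $\langle S\rangle$ for $S$.

Since $\langle r_i\rangle=0=\langle u_c\rangle$, unitary rotations of the ports leave the distribution of either side unchanged. By the polar decomposition [13] we may therefore take
$$S_{\rm bar}=\begin{pmatrix}\gamma&i\sqrt\tau\\ i\sqrt\tau&\gamma\end{pmatrix},\qquad \tau={\rm diag}(\tau_j),\quad\gamma=\sqrt{1-\tau}.\tag{8}$$

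The VWZ formula involves variables $0<\mu_0<1$ and $\mu_1,\mu_2>0$ with the measure
$$d\omega=\frac{\mu_0(1-\mu_0)|\mu_1-\mu_2|\;d\mu_0\,d\mu_1\,d\mu_2}{4\sqrt{\mu_1(1+\mu_1)\mu_2(1+\mu_2)}\,(\mu_0+\mu_1)^2(\mu_0+\mu_2)^2}.\tag{9}$$
With $(y_0,y_1,y_2)=(-\mu_0,\mu_1,\mu_2)$ and $(\epsilon_0,\epsilon_1,\epsilon_2)=(-1,\frac12,\frac12)$ we define
$$\varphi(T)=\prod_\kappa(1+Ty_\kappa)^{-\epsilon_\kappa},\quad m(T)=\sum_\kappa\frac{\epsilon_\kappa y_\kappa}{1+Ty_\kappa},\quad \Lambda(T,T')=\sum_\kappa\frac{\epsilon_\kappa y_\kappa(1+y_\kappa)}{(1+Ty_\kappa)(1+T'y_\kappa)} .\tag{10}$$
Every term in these sums is positive. For diagonal $\langle S\rangle$, the variance $\sigma_{cd}$ of $S_{cd}$ is [11]
$$\sigma_{cd}=\int d\omega\,\Phi F_{cd},\qquad F_{cd}=T_cT_d\big[(1+\delta_{cd})\Lambda(T_c,T_d)+2\delta_{cd}(1-T_c)m(T_c)^2\big],\tag{11}$$
where $\Phi=\prod_e\varphi(T_e)$ runs over all channels. Different off-diagonal elements in one column are uncorrelated, and unitarity gives $\sum_d\sigma_{cd}=T_c$.

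For $c\ne d$ we write $\sigma_{cd}=T_cT_dI_{cd}$. With $\Theta=\sum_eT_e$, the Appendix shows that
$$\frac1{\Theta+5}\le I_{cd}\le\frac1{\Theta-4}.\tag{12}$$
Upper bounds of this kind are asserted whenever the denominator is positive.

We now join the barrier to side 1. Seen from side 2, the combined system has the reflection matrix and transmission amplitudes
$$\tilde r=\gamma-\sqrt\tau\,r_1(1-\gamma r_1)^{-1}\sqrt\tau,\qquad v_a=i\sqrt\tau\,(1-r_1\gamma)^{-1}u_a .\tag{13}$$
We define
$$p_a=v_a^\dagger v_a,\qquad g=\sum_ap_a,\qquad P_a=\langle p_a\rangle,\qquad R=\langle g\rangle=\sum_aP_a .\tag{14}$$
Thus $P_a$ is the probability of crossing the barrier from channel $a$ when side 2 is a perfect absorber.

By the composition property, the combined system is distributed like a single GOE scatterer with transmission coefficients $\{T_a\}\cup\{\tau_j\}$. Therefore
$$P_a=T_a\sum_j\tau_j\int d\omega\;\Lambda(T_a,\tau_j)\prod_{a'}\varphi(T_{a'})\prod_{j'}\varphi(\tau_{j'}),\tag{15}$$
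and $R\le\min(A,C)$. Eq. (15) supplies the formation probability that Ref. [4] left to numerical calculation.

Next we average over $H_2$ at fixed $H_1$, denoting that average by $\langle\cdot\rangle_2$. We have $S_{ba}=u_b^T(1-\tilde rr_2)^{-1}v_a$. The symmetric matrix $\tilde r$ can be written as $U\sqrt{1-t}\,U^T$, with $U$ unitary and $t={\rm diag}(t_j)$. Put $\tilde v_a=U^\dagger v_a$. Unitarity gives $\sum_a\tilde v_a\tilde v_a^\dagger=t$, so that $\sum_jt_j=g$.

We absorb $U$ in a rotation of the ports of side 2. As in Eq. (13), the vector $i\sqrt t\,(1-r_2\sqrt{1-t})^{-1}u_b$ then consists of the elements $S_{jb}$ of a GOE scatterer with coefficients $\{t_j\}\cup\{T_b\}$. Consequently
$$\langle P_{ab}\rangle_2=T_b\sum_j|\tilde v_{aj}|^2\,I_{jb}\big(\{t_j\}\cup\{T_b\}\big).\tag{16}$$
Ports with $t_j=0$ have $\tilde v_{aj}=0$ and drop out by continuity. Eq. (12) now yields
$$\frac{T_b\,p_a}{B+g+5}\le\langle P_{ab}\rangle_2\le\frac{T_b\,p_a}{B+g-4},\tag{17}$$
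and the unitarity sum rule yields
$$\sum_a\langle P_{ab}\rangle_2\le T_b,\qquad \sum_b\langle P_{ab}\rangle_2\le p_a .\tag{18}$$
Eqs. (16)–(18) hold for every fixed $H_1$, chaotic or not. For the two-GOE model, Eq. (18) gives $\sum_{ab}\langle P_{ab}\rangle\le R\le C$. The Bohr–Wheeler value is thus always an upper bound.

## IV. Uniform Asymptotic Result

To average Eq. (17) over $H_1$ we must control the correlation between $p_a$ and $g$. The Appendix proves two estimates. For all parameters,
$$\langle p_ag\rangle\le(C+5)P_a .\tag{19}$$
For $A+C\ge30$,
$${\rm var}\,p_a\le20P_a^2/R,\qquad{\rm var}\,g\le20R .\tag{20}$$
We put $D=B+R$. It is the total decay strength of side 2, including decay back across the barrier.

We begin with the lower bound. If $A+C<30$ we use Eq. (19). Otherwise, Eq. (20) bounds the covariance of $p_a$ and $g$ by $20P_a$. In both cases $\langle p_ag\rangle\le(R+35)P_a$. The Cauchy–Schwarz inequality then gives
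$$\langle P_{ab}\rangle\ge\frac{T_bP_a^2}{\langle p_a(B+g+5)\rangle}\ge\frac{P_aT_b}{D+40}.\tag{21}$$

For the upper bound, suppose first that $B>4$, and put $B'=B-4$ and $D'=D-4$. We apply the identity
$$\frac1{B'+g}=\frac1{D'}+\frac{R-g}{D'(B'+g)}$$
twice and use $\langle R-g\rangle=0$. The result is
$$D'\Big\langle\frac{p_a}{B'+g}\Big\rangle=P_a+\Big\langle\frac{(p_a-P_a)(R-g)}{B'+g}\Big\rangle+\frac{P_a}{D'}\Big\langle\frac{(R-g)^2}{B'+g}\Big\rangle .$$
For $A+C\ge30$, Eq. (20) and $R\le D'$ bound each of the last two terms by $20P_a/B'$. For $A+C<30$ we have $R<15$, and the left-hand side is at most $P_a(1+R/B')$. Hence
$$\langle P_{ab}\rangle\le\frac{P_aT_b}{D-4}\Big(1+\frac{40}{B-4}\Big)\qquad(B>4).\tag{22}$$

Suppose next that $R>4$, so that $A>4$, and put $\chi=(A+5)/(A-4)$. Since $S$ is symmetric, Eq. (17) also holds with the two sides interchanged. It then bounds $\langle P_{ab}\rangle/T_a$ from above and below by quantities that do not depend on $a$ and whose ratio is at most $\chi$. By Eq. (12), the same is true of $P_a/T_a$. Therefore
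$$\langle P_{ab}\rangle\le\chi\frac{T_a}{A}\sum_{a'}\langle P_{a'b}\rangle,\qquad \frac{T_a}{A}\le\chi\frac{P_a}{R}.$$
Moreover $\sum_{a'}\langle P_{a'b}\rangle\le T_bR/(D-4)$. For $B>4$ this follows from Eq. (17) and the concavity of $g/(B'+g)$. For $B\le4$ it follows from Eq. (18), because then $R\ge D-4$. Using $A\ge R$ we obtain
$$\langle P_{ab}\rangle\le\frac{P_aT_b}{D-4}\Big(1+\frac9{R-4}\Big)^2\qquad(R>4).\tag{23}$$

At least one of $B$ and $R$ is no smaller than $D/2$. For $D\ge16$, the last factor in Eq. (22) or in Eq. (23) is then at most $1+80/(D-8)$. Together with Eq. (21), this gives our main result:
$$\boxed{\;\langle P_{ab}\rangle=\frac{P_aT_b}{\sum_{b'}T_{b'}+\sum_{a'}P_{a'}}\,(1+\eta_{ab}),\qquad-\frac{40}{D+40}\le\eta_{ab}\le\frac{84}{D-12}.\;}\tag{24}$$
The lower bound holds for all parameters, and the upper bound whenever $D\ge16$.

The constants are not optimized, but the order $1/D$ cannot be improved. To see this, take all $T_a$, $T_b$ and $\tau_j$ equal to one and let $A\to\infty$. Then $r_1\to0$, $R\to k$, and side 2 is a COE of dimension $D=k+B$. Its off-diagonal variance is $1/(D+1)$. Hence $\eta_{ab}\to-1/(D+1)$, however $D$ is divided between $k$ and $B$.

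We discuss three regimes.

(i) *Negligible recrossing.* For $D\gg1$, the standard formula $\langle P_{ab}\rangle\simeq P_aT_b/B$ holds if and only if $R\ll B$. That condition is automatic for $k=1$, where $R\le1$, so the result of Ref. [4] is contained in Eq. (24). For small $C$, Eqs. (17) and (19) give the sharper bounds
$$\frac{P_aT_b}{B+C+10}\le\langle P_{ab}\rangle\le\frac{P_aT_b}{B-4}.\tag{25}$$

(ii) *Substantial recrossing.* If $D\gg1$ and $R$ is comparable with $B$ or larger, the yield is reduced by the factor $B/(B+R)$. The branching ratio is still $T_b/B$, up to a relative error $O(1/D)$. Decay is therefore independent of formation even with only two weak exit channels, provided $R\gg1$.

(iii) *Strongly open entrance system.* If also $A+C\gg1$, Eq. (12) gives $P_a\simeq T_aC/(A+C)$, and
$$\langle P_{ab}\rangle=\frac{T_a}{A}\Big(\frac1A+\frac1C+\frac1B\Big)^{-1}\frac{T_b}{B}\,\Big[1+O\Big(\frac1D+\frac1{A+C}\Big)\Big].\tag{26}$$
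This is the series law of Refs. [8, 9], now with a uniform error bound. For $C\gg A,B$ it becomes the Hauser–Feshbach formula. For $C\ll A,B$ it becomes the three-factor formula $T_aCT_b/(AB)$ of Refs. [4–6].

Our normalization of the barrier factor agrees with Ref. [5]. The arXiv versions of Refs. [4, 6] have $C/4$ in place of $C$. The factor is fixed by flux conservation: for $k=1$, the sum $\sum_a|\alpha_a|^2=-2\,{\rm Im}\,\xi_1$ has mean 2, and likewise on side 2.

## V. Single Barrier Channel

For $k=1$ the average can be done exactly. Define
$$x_i=\frac{|r_i|^2}{1-|r_i|^2},\qquad f_a=\frac{|u_a|^2}{1-|r_1|^2},\qquad f_b=\frac{|u_b|^2}{1-|r_2|^2},$$
so that $\sum_af_a=\sum_bf_b=1$. By invariance under rotation of the port, the phase of $r_i$ is uniformly distributed and independent of these variables.

We have $|v_a|^2=f_at$ with $t=1-|\tilde r|^2$, and therefore
$$P_{ab}=f_af_b\,\frac{t\,(1-|r_2|^2)}{|1-\tilde rr_2|^2}.$$
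The average over the phase of $r_2$ equals $f_af_b/(t^{-1}+x_2)$. If $\vartheta$ is the phase of $r_1$, Eq. (13) gives
$$t^{-1}=\tau^{-1}\Big[1+(2-\tau)x_1-2\sqrt{(1-\tau)x_1(1+x_1)}\cos\vartheta\Big]\ge1 .\tag{27}$$
Averaging over $\vartheta$ we find
$$\langle P_{ab}\rangle=\langle f_af_b\,\Pi(x_1,x_2)\rangle,\qquad \Pi(x_1,x_2)=\frac{\tau}{\sqrt{(1+\tau x_1+\tau x_2)^2+4\tau(1-\tau)x_1x_2}} .\tag{28}$$

It remains to evaluate averages of the form $\langle f_ah(x_1)\rangle$. The idea of extracting the distribution of $x$ from a two-point function is taken from Ref. [14]. Here we need that distribution weighted by $f_a$. For a function $h$, let
$$\bar h(\mu_1,\mu_2)=\frac1\pi\int_0^\pi d\vartheta\;h\Big(\mu_1\cos^2\frac\vartheta2+\mu_2\sin^2\frac\vartheta2\Big),$$
and define
$$\mathcal M_a[h]=T_a\int d\omega\prod_{a'}\varphi(T_{a'})\Big\{\Lambda(T_a,0)+\sum_{\kappa=1,2}\frac{(\mu_0+\mu_\kappa)\mu_\kappa(1+\mu_\kappa)}{1+T_a\mu_\kappa}\frac{\partial}{\partial\mu_\kappa}\Big\}\bar h .\tag{29}$$
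The functional $\mathcal M_b$ is defined in the same way with the channels of side 2.

Take $h(x)=1/(w+x)$ with $w\ge1$. The phase average of $|v_a|^2$ is $f_a/(\tau^{-1}+x_1)$. Hence $\langle f_ah(x_1)\rangle$ is given by Eq. (15) with $\tau=1/w$. For this $h$ we have $\bar h=[(w+\mu_1)(w+\mu_2)]^{-1/2}$, and
$$\frac{\varphi(1/w)}{w-\mu_0}=\bar h,\qquad\frac{\varphi(1/w)}{w+\mu_\kappa}=\bar h+2(\mu_0+\mu_\kappa)\frac{\partial\bar h}{\partial\mu_\kappa}\quad(\kappa=1,2).$$
These relations turn Eq. (15) into $\langle f_ah(x_1)\rangle=\mathcal M_a[h]$. The full integrand is positive, so the equality extends to every positive superposition of the functions $1/(w+x)$ with $w\ge1$.

By Eq. (27), $\Pi$ is such a superposition in $x_2$. By symmetry, it is one in $x_1$ as well. The function $x_2\mapsto\langle f_a\Pi(x_1,x_2)\rangle$ has the same property. Since the two sides are independent,
$$\boxed{\;\langle P_{ab}\rangle=\mathcal M_b\big[\,x_2\mapsto\mathcal M_a[\Pi(\,\cdot\,,x_2)]\,\big].\;}\tag{30}$$

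With $\tau$ from Eq. (4), Eq. (30) solves both models of Ref. [4] for all channel numbers and all couplings. It shows that tunneling and passage through a transition state give the same $\langle P_{ab}\rangle$ whenever they have the same $\tau$.

For ideal channels the result is elementary. With $M$ such channels on one side, $|r|^2$ has the COE density $\frac M2(1-|r|^2)^{M/2-1}$ [15], and all channels on that side are equivalent. Eq. (28) becomes
$$\langle P_{ab}\rangle=\frac14\int_0^\infty\!\!\int_0^\infty\frac{\Pi(x_1,x_2)\,dx_1\,dx_2}{(1+x_1)^{1+A/2}(1+x_2)^{1+B/2}} .\tag{31}$$

## VI. Thick Barrier

We keep $k=1$. In lowest order of $\tau$, Eq. (28) reduces to $\tau\langle f_a\rangle\langle f_b\rangle$, the perturbative formula of Ref. [4]. Because $\Pi\le\tau$, that formula overestimates every $\langle P_{ab}\rangle$. Its absolute error, summed over $a$ and $b$, is $\tau-\langle\Pi\rangle$.

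Let $\tau\to0$, allowing the channels to vary with $\tau$. With $X=(1+x_1)(1+x_2)$, Eq. (28) implies
$$(1+2\tau X)^{-1}\le\Pi/\tau\le(1-2\tau+2\tau X)^{-1/2}.\tag{32}$$
Hence $\langle\Pi\rangle/\tau\to1$ if and only if $\tau X\to0$ in probability.

Put $A_*=\min(A,1)$ and $B_*=\min(B,1)$. The average $\langle(1+x_1)^{-1}\rangle$ equals $R$ at $\tau=1$ and is therefore at most $A_*$. Markov's inequality gives the first of the following bounds, and the Appendix gives the second:
$${\rm Prob}\{1+x_1<\delta/A_*\}\le\delta,\qquad{\rm Prob}\{x_1>L/A_*\}\le2\sqrt{10/L}\quad(L\ge1).\tag{33}$$
The same bounds hold on side 2. Thus $A_*B_*X$ stays away from zero and infinity in probability, uniformly in all parameters. We conclude that, as $\tau\to0$,
$$\frac1\tau\sum_{ab}\langle P_{ab}\rangle\to1\qquad\text{if and only if}\qquad\frac{\tau}{A_*B_*}\to0 .\tag{34}$$

The conditions proposed in Ref. [4] amount to $\tau\ll A$ and $\tau\ll B$. They agree with Eq. (34) when $A$ or $B$ is at least of order one. They are not sufficient when both sides have isolated resonances. For $A=B=\varepsilon$ and $\tau=\varepsilon^{3/2}$, both conditions hold as $\varepsilon\to0$. Yet $\tau X\to\infty$ in probability, and the ratio of the exact yield to the perturbative one tends to zero.

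## VII. Summary

For two GOE Hamiltonians joined by an arbitrary barrier, the average transition probability is $P_aT_b/D$ up to a relative error of order $1/D$. The only condition is that the total decay strength $D$ of the second system be large. That strength includes the return flux $\sum_{a'}P_{a'}$, and $P_a$ is given by Eq. (15). The formula contains standard transition-state theory and the Hauser–Feshbach formula as limits, and it holds uniformly between them.

For one barrier channel, Eq. (30) is exact for all channel couplings, and Eq. (34) determines when tunneling is perturbative. For several barrier channels and $D$ of order one, we have the bounds (18) and (21) but no closed formula.

## Appendix: Bounds and Fourth Moments

**1. The threefold integral.** Put $s=m(0)=\mu_0+(\mu_1+\mu_2)/2$ and $\Lambda_0=\Lambda(0,0)$. The limit of Eq. (11) for many weak channels is known; see Ref. [12] and Eq. (20) of the review in Ref. [14]. It is equivalent to the following identities for functions $f\ge0$:
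$$\int d\omega\,\Lambda_0f(s)=\int_0^\infty f(s)\,ds,\qquad\int d\omega\,2s^2f(s)=\int_0^\infty K(s)f(s)\,ds .\tag{A1}$$
Here $K$ is the GOE form factor. It equals $2s-s\ln(1+2s)$ for $s\le1$ and $2-s\ln\frac{2s+1}{2s-1}$ for $s\ge1$. We use only $K(s)\le\min(2s,1)$.

We have
$$1+2T(s-\mu_0)\le(1+T\mu_1)(1+T\mu_2)\le[1+T(s-\mu_0)]^2 .$$
In addition, $(1-x)^2(1+2x)\le1$ on $[0,1]$, and $(1-Ts)[1+T(s-\mu_0)]\le1-T\mu_0$. With Bernoulli's inequality for the last step, these relations give
$$1-Ts\le\varphi(T)\le(1+2Ts)^{-1/2}\le(1+2s)^{-T/2}.\tag{A2}$$
The factor $(1+2Ts)^{-1/2}$ appears as an approximation in Ref. [16].

For $s\le1$ we have $\varphi(T)\ge(1-s)^T$ and $\Lambda(T_c,T_d)\ge(1+2s)^{-2}\Lambda_0\ge(1-s)^4\Lambda_0$. Hence
$$I_{cd}\ge\int_0^1(1-s)^{\Theta+4}ds=\frac1{\Theta+5}.$$
For the upper bound, note that $\varphi(T)/(1+Ty_\kappa)\le1$ for each $\kappa$, so that
$$\varphi(T_c)\varphi(T_d)F_{cd}\le T_cT_d\Lambda_0\qquad(c\ne d).\tag{A3}$$
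The other channels contribute a factor of at most $(1+2s)^{-(\Theta-2)/2}$, whose integral over $s$ is $1/(\Theta-4)$. This proves Eq. (12).

For diagonal elements we use $\varphi(T)\le1-T\mu_0$ and $m(T)\le s/(1-T\mu_0)$. They give $\varphi(T)\Lambda(T,T)\le s+2s^2$ and $\varphi(T)(1-T)m(T)^2\le s^2$. Therefore
$$\varphi(T_c)F_{cc}\le2T_c^2(s+3s^2).\tag{A4}$$

**2. A fourth-moment identity.** Consider side 1 joined to the barrier, with coefficients $\{T_a\}\cup\{\tau_j\}$. We may assume $0<\tau_j<1$, since the final inequalities extend by continuity. Put $\Psi=\prod_j\varphi(\tau_j)$, and let $\Omega=\sum_{ij}F_{ij}$ with both sums over barrier channels. We show that
$$\big\langle p_ap_{a'}+|v_a^\dagger v_{a'}|^2\big\rangle=\int d\omega\,\Phi\,\Omega\,F_{aa'} .\tag{A5}$$
Related threefold integrals for higher moments were derived by supersymmetry in Ref. [17]. We use instead a weak additional scatterer, as in the derivation of the Dorokhov–Mello–Pereyra–Kumar equation [13].

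Place behind the barrier a lossless scatterer with a small complex symmetric reflection matrix $z$. The element $S_{aa'}$ changes by $v_a^Tz(1-\tilde rz)^{-1}v_{a'}$, which is holomorphic in $z$. Let
$$\Delta=\sum_j\partial_{z_{jj}}\partial_{\bar z_{jj}}+\frac12\sum_{i<j}\partial_{z_{ij}}\partial_{\bar z_{ij}},$$
evaluated at $z=0$. Then
$$\Delta|S_{aa'}|^2=\frac14\sum_{ij}|v_{ai}v_{a'j}+v_{aj}v_{a'i}|^2=\frac12\big(p_ap_{a'}+|v_a^\dagger v_{a'}|^2\big).\tag{A6}$$

On the other hand, barrier and scatterer together form a new barrier. Its transmission coefficients are the eigenvalues of
$$\tau(z)=\sqrt\tau\,(1-\bar z\gamma)^{-1}(1-\bar zz)(1-\gamma z)^{-1}\sqrt\tau=\tau+\sqrt\tau\,(\gamma z+\bar z\gamma-\bar z\tau z)\sqrt\tau+\dots$$
The dots stand for terms of type $zz$ or $\bar z\bar z$ and for higher orders, none of which contributes to $\Delta$. The mean $\langle S_{aa'}\rangle$ is unchanged. By Eq. (11), $\sigma_{aa'}$ depends on $z$ only through $\Psi(z)=\prod_\kappa\det[1+y_\kappa\tau(z)]^{-\epsilon_\kappa}$.

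Put $Q_\kappa=\tau(1+y_\kappa\tau)^{-1}$. We expand the logarithms of the determinants and use $\tau+y_\kappa\gamma^2Q_\kappa=(1+y_\kappa)Q_\kappa$. This gives
$$\ln\frac{\Psi(z)}{\Psi}=-\sum_j\tau_j\gamma_jm(\tau_j)(z_{jj}+\bar z_{jj})+\sum_\kappa\epsilon_\kappa y_\kappa(1+y_\kappa)\,{\rm tr}(Q_\kappa zQ_\kappa\bar z)+\dots$$
Since $2\Delta\,{\rm tr}(QzQ\bar z)=({\rm tr}\,Q)^2+{\rm tr}\,Q^2$, we obtain
$$\frac{2\Delta\Psi}{\Psi}=\sum_\kappa\epsilon_\kappa y_\kappa(1+y_\kappa)\big[({\rm tr}\,Q_\kappa)^2+{\rm tr}\,Q_\kappa^2\big]+2\sum_j\tau_j^2(1-\tau_j)m(\tau_j)^2=\Omega .\tag{A7}$$
Near $z=0$, the derivatives of $S_{aa'}$ are bounded uniformly in $H_1$, and those of $\ln\Psi(z)$ are bounded uniformly in the $\mu_\kappa$. We may therefore differentiate under the average and under the integral. Eqs. (A6) and (A7) then prove Eq. (A5).

**3. Proof of Eq. (19).** Define the positive measure
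$$d\rho_a=d\omega\prod_{a'}\varphi(T_{a'})\sum_{a''}F_{aa''},$$
which does not depend on the barrier. Unitarity without the barrier gives $\int d\rho_a=T_a$. With the barrier it gives $P_a=\int d\rho_a(1-\Psi)$. Summing Eq. (A5) over $a'$ gives $\langle p_ag\rangle\le\int d\rho_a\Psi\Omega$. It thus suffices to prove
$$\Psi\Omega\le(C+5)(1-\Psi).\tag{A8}$$

Put $Z=\sum_j\tau_jm(\tau_j)=\sum_\kappa\epsilon_\kappa y_\kappa\,{\rm tr}\,Q_\kappa$ and $\ell=-\ln\Psi$. We bound the three parts of Eq. (A7) in turn.

- We have $(1+y_0)\,{\rm tr}\,Q_0\le C$, and $(1+y_\kappa)\,{\rm tr}\,Q_\kappa\le C+\mu_\kappa{\rm tr}\,Q_\kappa$ for $\kappa=1,2$. Also $\mu_1{\rm tr}\,Q_1+\mu_2{\rm tr}\,Q_2\le2\ell$, because $x/(1+x)\le\ln(1+x)$. The terms with $({\rm tr}\,Q_\kappa)^2$ therefore sum to at most $CZ+2\ell^2$.
- Since $(1+y_\kappa)Q_\kappa\le1$, the terms with ${\rm tr}\,Q_\kappa^2$ sum to at most $Z$.
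- Since $\tau_j(1-\tau_j)m(\tau_j)\le(1-\tau_j)/(1-\tau_j\mu_0)\le1$, the last term is at most $2Z$.

Thus $\Omega\le(C+3)Z+2\ell^2$.

The function $\beta\mapsto\prod_j\varphi(\beta\tau_j)$ is convex on $[0,1]$, being a product of positive, decreasing, convex functions. It equals 1 at $\beta=0$, and it has value $\Psi$ and slope $-\Psi Z$ at $\beta=1$. Hence $\Psi Z\le1-\Psi$. Finally, $\ell^2\le e^\ell-1$ gives $\Psi\ell^2\le1-\Psi$. This proves Eq. (A8).

**4. Proof of Eq. (20).** Let $\Theta=A+C\ge30$. For $a'=a$, Eq. (A5) reads $2\langle p_a^2\rangle=\sum_{ij}\int d\omega\,\Phi F_{aa}F_{ij}$. We apply Eq. (A4) to $F_{aa}$ and $F_{jj}$, and Eq. (A3) to $F_{ij}$ with $i\ne j$. In each term, the remaining channels contribute at most $(1+2s)^{-(\Theta-3)/2}$. Using Eq. (A1), $K\le2s$ and $\sum_j\tau_j^2\le C$, we obtain
$$\langle p_a^2\rangle\le T_a^2\int_0^\infty ds\,\frac{(s+3s^2)\,[C^2+C(1+6s)]}{(1+2s)^{(\Theta-3)/2}} .$$
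The required integrals are
$$\int_0^\infty\frac{s^n\,ds}{(1+2s)^{(\Theta-3)/2}}=\frac{n!}{(\Theta-5)(\Theta-7)\cdots(\Theta-5-2n)} .$$
Eq. (12) gives $P_a\ge T_aC/(\Theta+5)$. With $q=(\Theta+5)^2/[(\Theta-5)(\Theta-7)]$ it follows that
$$\frac{{\rm var}\,p_a}{P_a^2}\le\Big[q\,\frac{\Theta-3}{\Theta-9}-1\Big]+\frac qC\Big[1+\frac{18}{\Theta-9}+\frac{108}{(\Theta-9)(\Theta-11)}\Big]\le\frac{53}\Theta+\frac{4.6}C .\tag{A9}$$
For the last step, note that $q$ and both brackets are power series in $1/\Theta$ with nonnegative coefficients. The first bracket has no constant term. It is therefore enough to check $\Theta=30$.

We also have $R\le C$ and $R\le AC/(\Theta-4)\le0.29\,\Theta$. The right-hand side of Eq. (A9) is thus at most $20/R$. The standard deviation of $g=\sum_ap_a$ is at most the sum of those of the $p_a$, which gives ${\rm var}\,g\le20R$.

**5. The tail bound in Eq. (33).** Take one barrier channel, labeled 0, with $\tau=1/w$. Section V and unitarity give
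$$\Big\langle\frac{x_1}{w+x_1}\Big\rangle=1-w\sum_a\sigma_{0a}=w\,\sigma_{00}.$$
The measure $d\omega\,\varphi(\tau)F_{00}$ has total mass $\tau$, by unitarity for a single channel. By Eqs. (A1) and (A4), its density in $s$ is at most $\tau^2(3+1/s)K(s)\le5\tau^2$.

By Eq. (A2), $\prod_a\varphi(T_a)\le(2As)^{-1/2}$. That function decreases, so its integral is largest when the mass lies at the smallest values of $s$:
$$\sigma_{00}\le5\tau^2\int_0^{1/(5\tau)}\frac{ds}{\sqrt{2As}}=\tau\sqrt{10\tau/A}.$$
Hence ${\rm Prob}\{x_1>w\}\le2w\,\sigma_{00}\le2\sqrt{10/(wA)}$. The choice $w=L/A_*$ gives the stated bound.

## References

1. N. Bohr and J. A. Wheeler, Phys. Rev. **56**, 426 (1939).
2. D. G. Truhlar, B. C. Garrett, and S. J. Klippenstein, J. Phys. Chem. **100**, 12771 (1996).
3. G. F. Bertsch and K. Hagino, J. Phys. Soc. Jpn. **90**, 114005 (2021); K. Hagino and G. F. Bertsch, Phys. Rev. E **104**, L052104 (2021).
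4. H. A. Weidenmüller, Phys. Rev. E **105**, 044143 (2022), arXiv:2202.04914.
5. K. Hagino and G. F. Bertsch, *Microscopic derivation of transition-state theory for complex quantum systems*, J. Phys. Soc. Jpn. (2024), arXiv:2310.09537.
6. H. A. Weidenmüller, Phys. Rev. E **109**, 034117 (2024), arXiv:2311.08030.
7. Y. V. Fyodorov and D. V. Savin, arXiv:2606.10957.
8. J. O. Hirschfelder and E. Wigner, J. Chem. Phys. **7**, 616 (1939); W. H. Miller, J. Chem. Phys. **65**, 2216 (1976).
9. S. Iida, H. A. Weidenmüller, and J. A. Zuk, Ann. Phys. **200**, 219 (1990); Yu. V. Nazarov, arXiv:cond-mat/9410011; N. Argaman, arXiv:cond-mat/9505050.
10. P. A. Mello, P. Pereyra, and T. H. Seligman, Ann. Phys. **161**, 254 (1985); P. W. Brouwer, Phys. Rev. B **51**, 16878 (1995), arXiv:cond-mat/9501025.
11. J. J. M. Verbaarschot, H. A. Weidenmüller, and M. R. Zirnbauer, Phys. Rep. **129**, 367 (1985).
12. J. J. M. Verbaarschot, Ann. Phys. **168**, 368 (1986).
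13. C. W. J. Beenakker, Rev. Mod. Phys. **69**, 731 (1997).
14. D. V. Savin, H.-J. Sommers, and Y. V. Fyodorov, arXiv:cond-mat/0502359; reviewed in Y. V. Fyodorov, D. V. Savin, and H.-J. Sommers, J. Phys. A **38**, 10731 (2005), arXiv:cond-mat/0507016.
15. P. Pereyra and P. A. Mello, J. Phys. A **16**, 237 (1983).
16. T. Gorin and T. H. Seligman, Phys. Rev. E **65**, 026214 (2002).
17. E. D. Davis and D. Boosé, Phys. Lett. B **211**, 379 (1988); Z. Phys. A **332**, 427 (1989).
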